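\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\covgon}{cov.gon}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\def\bC{{\mathbb C}}\def\bF{{\mathbb F}}\def\bK{{\mathbb K}}\def\bP{{\mathbb P}}
\def\cA{{\mathcal A}}\def\cF{{\mathcal F}}\def\cG{{\mathcal G}}\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}\def\cW{{\mathcal W}}

\begin{document}

\title{Covering gonality of high symmetric products of curves}
\author{Claude}
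\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth complex projective curve of genus $g$. Bastianelli and Picoco suggested that the covering gonality of the symmetric product $C^{(k)}$ equals the gonality of $C$ for all $k\le g-1$, and their results cover $k\le4$ with two exceptions. We prove this equality for every curve $C$ and every $k\le g-\lambda\gon(C)^{12/13}$, where $\lambda$ is an absolute constant. In particular, in large genus it holds for all $k\le g-g^{12/13}$.

The main step attaches to a covering family of low gonality a scroll over $C$ with many points of high multiplicity, which is then ruled out by an argument of Darboux--Jouanolou type.
\end{abstract}

\maketitle

\section{Introduction}

Among the measures of irrationality of an irreducible complex projective variety $X$ (see \cite{BDELU} and the survey \cite{ChM}), the \emph{covering gonality} $\covgon(X)$ quantifies how far $X$ is from being uniruled. It is the smallest $d$ such that a general point of $X$ lies on an irreducible curve whose normalization has gonality $d$.

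Let $C$ be a smooth complex projective curve of genus $g$, and let $C^{(k)}$ be its $k$-fold symmetric product. The curves $P+C$, with $P\in C^{(k-1)}$, show that $\covgon(C^{(k)})\le\gon(C)$. Bastianelli \cite{B1} proved that
\begin{equation}\label{eq:main}
\covgon\big(C^{(k)}\big)=\gon(C)
\end{equation}
for $k=2$ and $g\ge3$. Bastianelli and Picoco \cite[Theorem 1.1]{BP1} obtained \eqref{eq:main} for $k\in\{3,4\}$ and $g\ge k+1$, unless $(k,g,\gon(C))$ is $(3,4,3)$ or $(4,5,4)$. They suggested that it should hold for all $k\le g-1$, and noted that their method stops at $k=4$. The curves computing the covering gonality for $k\le4$ are classified in \cite{BP2} under mild assumptions on $C$, and further invariants of $C^{(2)}$ are studied in \cite{IMZ}.

We prove \eqref{eq:main} in asymptotically the whole expected range, with no generality assumption on $C$.

\begin{theorem}\label{thm:main}
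There is an absolute constant $\lambda>0$ such that, for every smooth complex projective curve $C$ of genus $g$ and every $1\le k\le g-1$,
$$
\covgon\big(C^{(k)}\big)\ \ge\ \min\left\{\gon(C),\ \Big(\frac{g-k}{\lambda}\Big)^{13/12}\right\}.
$$
In particular, $\covgon(C^{(k)})=\gon(C)$ whenever $k\le g-\lambda\gon(C)^{12/13}$.
\end{theorem}

\begin{corollary}\label{cor:main}
If $g$ is large enough, then \eqref{eq:main} holds for every smooth curve of genus $g$ and every $1\le k\le g-g^{12/13}$.
\end{corollary}

We do not settle the last $O(\gon(C)^{12/13})$ values of $k$; see \S\ref{sub:remarks}.

\smallskip
Let us outline the proof. Suppose that a curve $E$ of gonality $d<\gon(C)$ passes through a very general point of $C^{(k)}$. A fiber of the gonal map gives divisors $P_1,\dots,P_d$ on $C$. As in \cite{B1,BP1}, their spans in the canonical space satisfy a Cayley--Bacharach condition, and we deduce from it that $g-k<\frac32d+2$. Since $d$ can be about $g/2$, a bound linear in $d$ misses a positive proportion of the values of $k$. The point is to obtain a sublinear one.

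To this end we use the whole curve $E$, and not just one fiber. We restrict sections of vector bundles on $E$ to the fiber, and we average over twists by the gonal pencil. This produces a scroll over $C$, lying in a projective space of small dimension, and many points $e_i$ such that the rulings over at least half of the points of $P_i$ pass through $e_i$.

The points $e_i$ depend on far fewer parameters than a general divisor of degree $k$, so the scroll can be deformed while they stay fixed. The deformation defines a derivation with many invariant points. In the spirit of the Darboux--Jouanolou theorem \cite{J} and of Pereira's extactic determinants \cite{Per}, we show that it has a first integral. The latter gives a curve with a large family of translates inside some $W_j(C)$, and this contradicts the lower bound of Coppens and Martens \cite{CoM} on the Clifford index.

\smallskip
Section \ref{sec:curves} contains the setting and the linear bound. In Section \ref{sec:scroll} we construct the scroll, and in Section \ref{sec:covgon} we prove Theorem \ref{thm:main}.

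\subsection*{Notation}
We work over $\bC$, and we identify reduced divisors with their supports. We fix a countable algebraically closed field $\bF_0\subset\bC$ over which $C$ is defined. A point of $C^{(k)}$ is \emph{generic} if it lies on no proper subvariety defined over $\bF_0$. Generic divisors are Zariski dense, their subdivisors are generic, and they have $h^0=1$ when $k\le g$. The constants implied by the symbols $O$ and $\Omega$ are absolute.

\section{Curves of low gonality on symmetric products}\label{sec:curves}

\subsection{Preliminaries}
Set $V:=H^0(C,K_C)^*$. For an effective divisor $D$, let $\langle D\rangle\subset V$ be the annihilator of $H^0(K_C-D)$. By the Riemann--Roch theorem,
$$
\dim\langle D\rangle=\deg D+1-h^0(D)=g-h^1(D),\qquad \Cliff(D)=2\dim\langle D\rangle-\deg D.
$$
The Clifford index $\Cliff(C)$ is the minimum of $\Cliff(D)$ over the divisors with $h^0(D),h^1(D)\ge2$, and a divisor attaining it is said to \emph{compute} it. It vanishes only for hyperelliptic curves.

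\begin{theorem}[{\cite[Theorem 2.3 and Theorem C]{CoM}}]\label{thm:CM}
Let $g\ge4$. Then $\Cliff(C)\ge\gon(C)-3$. If $C$ is neither hyperelliptic nor bielliptic, every divisor of degree at most $g-1$ computing the Clifford index has degree at most $2\Cliff(C)+4$.
\end{theorem}

The next lemma uses the tangent space computation behind the theorems of Martens and Mumford \cite[IV.5]{ACGH}.

\begin{lemma}\label{lem:general}
Let $P\in C^{(k)}$ be generic, and let $Q$ be any effective divisor of degree $e$, with $2e<\gon(C)$ and $3e+2\le g-k$. Then $h^0(P+Q)=1$.
\end{lemma}

\begin{proof}
Otherwise, take a minimal divisor $D=P'+Q'$ with $0\le P'\le P$, $0\le Q'\le Q$ and $h^0(D)\ge2$. Then $|D|$ is a base-point-free pencil. Set $k':=\deg P'$ and $e':=\deg Q'$. As $k'+e'\ge\gon(C)>2e$, we have $k'>e$.

The smallest $\bF_0$-subvariety of $C^{(k'+e')}$ containing $D$ has dimension at least $k'$. Hence $W^1_{k'+e'}$ has dimension at least $k'-1$ at $[D]$. By the base-point-free pencil trick, its tangent space there has dimension $h^0(2D)-3$. Thus $h^0(2D)\ge k'+2$ and $h^1(2D)\ge g-k'-2e'+1\ge2$, so that
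$$
\Cliff(C)\le\Cliff(2D)\le2e'-2\le2e-2\le\gon(C)-3\le\Cliff(C).
$$
So $e'=e$, $\gon(C)=2e+1$, and both $2D$ and $K_C-2D$ compute $\Cliff(C)=2e-2$. The value $e=1$ would make $C$ hyperelliptic of gonality $3$. Hence $\gon(C)\ge5$, and by Theorem \ref{thm:CM} one of these two divisors has degree at most $4e$. However, $\deg2D=2k'+2e>4e$ and $\deg(K_C-2D)\ge2(g-k)-2-2e>4e$.
\end{proof}

\subsection{The fibers of the gonal map}\label{sub:setting}
From now on we suppose that $\covgon(C^{(k_0)})<\gon(C)$ for some $k_0\le g-1$. Let $k\le k_0$ be the least positive integer such that a curve of gonality at most $\covgon(C^{(k_0)})$ passes through a generic point of $C^{(k)}$. Let $f\colon E\to C^{(k)}$ be the normalization of such a curve. We set
$$
c:=g-k,\qquad d:=\gon(E),\qquad h:=\text{genus of }E,
$$
and we fix a map $\varphi\colon E\to\bP^1$ of degree $d$. Clearly $k\ge2$. Also $d\ge2$, because a generic divisor does not move in a linear series. Thus $C$ is not hyperelliptic and
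\begin{equation}\label{eq:cliff}
\Cliff(D)\ge\max\{1,d-2\}\quad\text{whenever }h^0(D),h^1(D)\ge2.
\end{equation}
The Brill--Noether bound on gonality gives $g\ge2d-1$ and $h\ge2d-3$.

Let $Z\subset E\times C$ be the pullback of the universal divisor. It is reduced, and it is \emph{irreducible}. Otherwise some component would define a non-constant map $E\to C^{(k')}$ through a generic point, with $k'<k$, whose image has gonality at most $d$. We denote by $Z_q\subset E$ the fiber of $Z$ over $q\in C$, and we set
$$
n:=\deg Z_q,\qquad\vartheta:=kn-\tfrac12Z^2.
$$
By the Hodge index theorem, $\vartheta\ge0$. Let $\cH$ be the dual of the kernel of $H^0(K_C)\otimes\cO_E\to f^*\Omega^1_{C^{(k)}}$. It is a quotient bundle of $V\otimes\cO_E$ of rank $c$, with fiber $H^0(K_C-f(x))^*$ at a general $x\in E$.

Choose a countable algebraically closed field $\bF\supset\bF_0$ over which $E,f,\varphi$ are defined, and a point $y\in\bP^1$ transcendental over $\bF$. Write
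$$
\varphi^{-1}(y)=\{x_1,\dots,x_d\},\qquad P_i:=f(x_i),\qquad I(p):=\{i\mid p\in P_i\}.
$$
The divisors $P_i$ are distinct and generic. As $Z$ is irreducible, the group $G:=\mathrm{Aut}(\bC/\bF(y))$ acts transitively on the pairs $(i,p)$ with $p\in P_i$. So all non-empty sets $I(p)$ have the same cardinality $m<d$, and $\bigcup P_i$ consists of $dk/m$ points.

Part (ii) below is the special position property of \cite[Section 4]{B1} and \cite[Theorem 3.2]{BP1}, and part (iii) is a variant of \cite[Claim 3.6]{BP1}.

\begin{lemma}\label{lem:CB}
The following hold.
\begin{itemize}
\item[(i)] $\deg\cH\le\vartheta+(c-1)n\le2h-2$.
\item[(ii)] A subspace of $V$ meeting non-trivially $d-1$ of the spaces $\langle P_i\rangle$ meets non-trivially the remaining one.
\item[(iii)] If $2e\le d$ and $3e+2\le c$, no set of $e$ points of $C$ meets exactly $d-1$ of the divisors $P_i$.
\end{itemize}
\end{lemma}

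\begin{proof}
Spreading out $f$ over $\bF_0$ gives a family of curves dominating $C^{(k)}$. So the normal sheaf of $f$ is generically generated by global sections, and there is a non-zero map $f^*K_{C^{(k)}}\to K_E$, which we may take over $\bF$. As $f^*T_{C^{(k)}}$ is the pushforward of $\cO_Z(Z)$, the Riemann--Roch theorem gives
$$
\deg f^*K_{C^{(k)}}=n(g-1)-\tfrac12Z^2=\vartheta+(c-1)n.
$$
The map defining $\cH$ is generically surjective, and (i) follows.

If (ii) failed, say for $\langle P_1\rangle$, we could enlarge the subspace to a complement of $\langle P_1\rangle$. This defines an element of $\bigwedge^kH^0(K_C)=H^0(K_{C^{(k)}})$ vanishing at $P_2,\dots,P_d$ but not at $P_1$. We would get a holomorphic form on $E$ vanishing at $x_2,\dots,x_d$ but not at $x_1$, against the residue theorem. Finally, (iii) follows from (ii) and Lemma \ref{lem:general}.
\end{proof}

\begin{proposition}\label{prop:linear}
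We have $c<\frac32d+2$.
\end{proposition}

\begin{proof}
Suppose not. Start with $X=\{1,\dots,d\}$ and $Q=\emptyset$. As long as some point $p$ lies on at least two, but not all, of the divisors $P_i$ with $i\in X$, add $p$ to $Q$ and remove $I(p)$ from $X$. At the end $s:=|X|\ge1$ and $|Q|\le(d-s)/2$. Say $1\in X$.

\underline{Case A}: the divisors indexed by $X$ have a common point. Then $s\le m$, and $m\ge2$, since for $m=1$ no step is performed. The first step removed $m$ indices, so $|Q|\le1+(d-m-s)/2$. Adding a point of $P_i\smallsetminus P_1$ for each $i\in X\smallsetminus\{1\}$, we get at most $(d-m+s)/2\le d/2$ points meeting all the divisors except $P_1$. This contradicts Lemma \ref{lem:CB}(iii).

\underline{Case B}: they have no common point. Then $s\ge2$ and they are pairwise disjoint. By Lemma \ref{lem:general}, $\langle Q\rangle\cap\langle P_1\rangle=0$. So Lemma \ref{lem:CB}(ii) forbids choosing points $p_i\in P_i$, for $i\in X\smallsetminus\{1\}$, which are linearly independent in $V/\langle P_1+Q\rangle$. By Rado's theorem on independent transversals \cite{Rado}, there is a non-empty $J\subset X\smallsetminus\{1\}$ such that $\bigcup_{i\in J}P_i$ spans a space of dimension at most $|J|-1$ in this quotient. The divisor $D:=P_1+Q+\sum_{i\in J}P_i$ has degree $(|J|+1)k+|Q|$, and
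$$
\dim\langle D\rangle\le k+|Q|+|J|-1\le k+d-2.
$$
Hence $h^0(D),h^1(D)\ge2$ and $\Cliff(D)\le|Q|-(|J|-1)(k-2)\le(d-2)/2$, contradicting \eqref{eq:cliff}.
\end{proof}

\section{Scrolls with many multiple points}\label{sec:scroll}

We keep the setting of \S\ref{sub:setting}. In this section and in \S\ref{sub:integral} we assume in addition that
\begin{equation}\label{eq:assumption}
c\ge d^{12/13},\quad\text{and $d$ exceeds a sufficiently large absolute constant.}
\end{equation}
This will lead to a contradiction in \S\ref{sub:proof}. We set
$$
\kappa:=d^{1/13},\qquad a:=\lfloor\kappa^{12}/20\rfloor,\qquad r:=\lceil\kappa^8\log d\rceil.
$$
Proposition \ref{prop:linear} and the inequalities $g\ge2d-1$, $h\ge2d-3$ give
$$
d/\kappa\le c\le2d,\qquad k\ge d/3,\qquad g\le7k,\qquad h\ge d.
$$
Lemmas \ref{lem:general} and \ref{lem:CB}(iii) apply to every $e\le c/20$, and in particular to every $e\le a$.

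\subsection{Consequences of transitivity}
We first show that the divisors $P_i$ overlap very little.

\begin{lemma}\label{lem:m}
We have $m=O(\kappa\log^2d)$.
\end{lemma}

\begin{proof}
Set $j:=\lceil\log d\rceil$ and $\eta:=m/(3jd)$. We claim that for every set $X$ of at least two indices, some point lies on at least $\eta|X|$, but not all, of the divisors indexed by $X$. Granting this, the procedure used in Proposition \ref{prop:linear} yields at most $\lceil\eta^{-1}\log d\rceil$ points meeting exactly $d-1$ divisors. Then $\eta^{-1}\log d>a$ by Lemma \ref{lem:CB}(iii), and the lemma follows.

Suppose that the claim fails for $X$. Call $\bigcap_{i\in X}P_i$ the core of $X$, and let $k-b$ be its cardinality, so that $b\ge1$. Each point outside the core lies on fewer than $\eta|X|$ members of $X$. Counting incidences, $b|X|<\eta|X|dk/m$, that is $jb<k/3$.

Let $p_1,\dots,p_j\in P_1$ be arbitrary. We show by induction on $l\le j$ that some $P_i$ avoids $p_1,\dots,p_l$ and satisfies $|P_1\smallsetminus P_i|\le lb$. For $l=0$ take $i=1$. Suppose that $P_i$ works for $l-1$ and contains $p_l$. By transitivity, some $G$-translate $X'$ of $X$ contains $i$ and has $p_l$ outside its core. The points $p_1,\dots,p_{l-1}$ are outside this core too. As $l\eta\le1$, some $P_{i'}$ with $i'\in X'$ avoids $p_1,\dots,p_l$. Since $|P_i\smallsetminus P_{i'}|\le b$, the induction is complete.

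So each $j$-tuple of points of $P_1$ lies in one of at most $d$ sets of cardinality at most $jb$. This gives $k^j<d(k/3)^j$, which is absurd.
\end{proof}

All vector bundles on $E$ considered below are defined over $\bF$. For such a bundle $\cF$, set $A:=\bigoplus_{i=1}^d\cF_{x_i}$ and $A_J:=\bigoplus_{i\in J}\cF_{x_i}$. The group $G$ acts semilinearly on $A$, permuting the summands.

\begin{lemma}\label{lem:invariant}
Let $S\subset A$ be a $G$-invariant subspace.
\begin{itemize}
\item[(i)] For every $J$, we have $\dim(S\cap A_J)\le\frac{|J|}d\dim S$.
\item[(ii)] If $\rk\cF=1$ and $S\ne A$, then $\sum_{p\in C}\dim(S\cap A_{I(p)})\le(1-m^{-2})\,k\dim S$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\phi(J):=\frac{|J|}d\dim S-\dim(S\cap A_J)$ is $G$-invariant and satisfies
$$
\phi(J\cap J')+\phi(J\cup J')\le\phi(J)+\phi(J').
$$
So the union of all its minimizers is a $G$-invariant minimizer. It is empty or the whole set, hence $\min\phi=0$. This proves (i).

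In (ii) we have $S\cap A_{\{i\}}=0$ by transitivity. Since the divisors are distinct, $\{i\}$ is an intersection of at most $m$ sets $I(p)$. Thus $\frac1d\dim S=\phi(\{i\})\le m\,\phi(I(p))$ for every $p\in\bigcup P_i$. Summing over these $dk/m$ points gives the assertion.
\end{proof}

\subsection{Restricting sections to the fiber}
Let $\cF$ have rank $w$, and write $\cF(t):=\cF\otimes\varphi^*\cO_{\bP^1}(t)$. Let $S\subset A$ be the image of $H^0(E,\cF)$. On $C$, consider the vector bundles
$$
\cM(\cF):=\mathrm{pr}_{C*}\big(\mathrm{pr}_E^*\cF\otimes\cO(Z)\big),\qquad\cA:=\bigoplus_{i=1}^d\cF_{x_i}\otimes\cO_C(P_i).
$$
We regard sections of $\cA$ as rational functions with values in $A$. Restriction to $\varphi^{-1}(y)\times C$ gives an exact sequence
\begin{equation}\label{eq:sequence}
0\longrightarrow\cM(\cF(-1))\longrightarrow\cM(\cF)\longrightarrow\cA.
\end{equation}
Let $\cV\subset\cA$ be the saturation of the image. It contains $S\otimes\cO_C$, and both $S$ and $\cV$ are $G$-invariant. For general $q\in C$, the fiber $\cV_q\subset A$ is the image of $H^0(E,\cF(Z_q))$. We define
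$$
\rho(\cF):=\frac{\dim S}w,\qquad\nu(\cF):=\frac{\rk\cV-\dim S}w,\qquad\delta(\cF):=\frac{k\rk\cV-\deg\cV}w.
$$
These numbers are non-negative, the last one because $\cA$ is semistable of slope $k$. Moreover, $\rho(\cF(t))$ is non-decreasing in $t$, and $\rho(\cF(Z_q))=\rho(\cF)+\nu(\cF)$ for general $q$.

\begin{lemma}\label{lem:sums}
The following hold.
\begin{itemize}
\item[(i)] $\sum_{t\in\mathbb Z}\nu(\cF(t))=n$ and $\sum_{t\in\mathbb Z}\delta(\cF(t))\le\vartheta$.
\item[(ii)] If $\cG$ is globally generated and $\cL$ is a line bundle, the numbers $\rho(\cG\otimes\cL(t))-\rho(\cL(t))$ are non-negative, and their sum over $t\in\mathbb Z$ is the slope $\mu(\cG)$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\sum_{t\le t'}\rho(\cF(t))=h^0(\cF(t'))/w$. Taking $t'\gg0$, the Riemann--Roch theorem gives the first sum in (i) and the sum in (ii). The Grothendieck--Riemann--Roch theorem gives
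$$
k\rk\cM(\cF(t'))-\deg\cM(\cF(t'))=w\big(kn-\tfrac12Z^2\big)=w\vartheta.
$$
As saturation does not decrease the degree, the bound on $\delta$ follows from \eqref{eq:sequence}. For the non-negativity in (ii), use a map $\cO_E^{\oplus\rk\cG}\to\cG$ which is an isomorphism at every $x_i$.
\end{proof}

The next lemma shows that, for a suitable bundle, twisting by $Z_q$ increases $\rho$.

\begin{lemma}\label{lem:growth}
There is a globally generated bundle $\cG$ with $\mu(\cG)=O(h/c)$ such that, for every effective line bundle $\cL$, the bundle $\cF=\cG\otimes\cL$ satisfies
$$
\nu(\cF)+\frac md\rho(\cF)\ge\frac12-\frac{\delta(\cF)}{100k}.
$$
\end{lemma}

\begin{proof}
For each $i$, fewer than $2m$ indices $l$ satisfy $|P_i\cap P_l|>k/2$. By Lemma \ref{lem:m}, we may thus assume that any two of $P_1,\dots,P_{100}$ share at most $k/2$ points. Set $H_i:=H^0(K_C-P_i)$. For distinct $i,l\le100$, Lemma \ref{lem:general} applied to $\lfloor c/20\rfloor$ points of $P_l\smallsetminus P_i$ gives $\dim(H_i\cap H_l)\le\frac{29}{30}c$.

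Fix an integer $u$ with $(29/30)^u\le1/200$. The sections of $\cH^{\otimes u}$ coming from $V^{\otimes u}$ and vanishing at $x_l$ span the annihilator of $(H_i\cap H_l)^{\otimes u}$ in the fiber at $x_i$. This subspace has dimension at least $\frac{199}{200}c^u$. Set $\cG:=\cH^{\otimes100u}$, whose slope is $O(h/c)$ by Lemma \ref{lem:CB}(i), and let $w$ be its rank. A non-zero section of $\cL$ defined over $\bF$ vanishes at no $x_i$. Taking tensor products, we see that for $i\le100$ the sections of $\cF$ vanishing at $x_1,\dots,x_{i-1}$ span a subspace of $\cF_{x_i}$ of dimension at least $(199/200)^{100}w\ge w/2$.

Filter $\cV$ by the subsheaves $\cV^i$ on which the first $i$ components vanish. For $1\le i\le100$, the quotient $\cV^{i-1}/\cV^i$ is then a subsheaf of $\cF_{x_i}\otimes\cO_C(P_i)$ of rank $b_i\ge w/2$.

Let $p\in P_i$. The residue at $p$ of a local section of $\cV$ lies in $A_{I(p)}$. It also lies in $\lim_{q\to p}\cV_q$, which contains $S$ with codimension $w\nu(\cF)$. By Lemma \ref{lem:invariant}(i), these residues span a space of dimension at most $\alpha:=w\big(\nu(\cF)+\frac md\rho(\cF)\big)$. Hence $\cV^{i-1}/\cV^i$ has colength at least $b_i-\alpha$ in its saturation at each of the $k$ points of $P_i$. That saturation has slope at most $k$, and so does $\cV^{100}$. Therefore
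$$
w\,\delta(\cF)\ge\sum_{i=1}^{100}(b_i-\alpha)k\ge100k\Big(\frac w2-\alpha\Big).\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:bundle}
There is a line bundle $\cL$ on $E$ whose invariants satisfy
$$
\rho=\Omega\big(\kappa^{12}/\log^2d\big),\qquad d-\rho\ge d/12,\qquad\nu=O(\kappa),\qquad\delta=O(d).
$$
\end{proposition}

\begin{proof}
Set $t_0:=\lfloor h/(4d)\rfloor$. Choose general points $q_1,\dots,q_a\in C(\bF)$ and set $\cL_l:=\cO_E(Z_{q_1}+\dots+Z_{q_l})$. Let $\bar\rho_l,\bar\nu_l,\bar\delta_l$ be the averages of the invariants of $\cG\otimes\cL_l(t)$ over $0\le t\le t_0$. Lemmas \ref{lem:CB}(i) and \ref{lem:sums}(i) give $\bar\delta_l\le8d\le24k$. By Lemma \ref{lem:growth},
$$
\bar\rho_{l+1}-\bar\rho_l=\bar\nu_l\ge\max\Big\{0,\ \frac14-\frac md\bar\rho_l\Big\}.
$$
So $\bar\rho_a\ge\frac18\min\{a,d/m\}$. By Lemmas \ref{lem:sums}(ii) and \ref{lem:m}, for every $t\ge t_0$ we have
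$$
\rho(\cL_a(t))\ge\bar\rho_a-\frac{\mu(\cG)}{t_0+1}=\bar\rho_a-O(\kappa)=\Omega\big(\kappa^{12}/\log^2d\big).
$$
By Lemma \ref{lem:sums}(i), for some $t_0\le t\le2t_0$ the line bundle $\cL:=\cL_a(t)$ has
$$
\nu\le\frac{3n}{t_0+1}=O(\kappa)\qquad\text{and}\qquad\delta\le\frac{3\vartheta}{t_0+1}=O(d).
$$
Finally, $\deg\cL\le an+h/2\le3h/4$, so $h^1(\cL)\ge h/4$. For $s\ge1$ we have
$$
h^1(\cL(s-1))-h^1(\cL(s))=d-\rho(\cL(s))\le d-\rho,
$$
and $h^1(\cL(s))=0$ for $s=\lceil2h/d\rceil\le3h/d$. Hence $d-\rho\ge d/12$.
\end{proof}

\subsection{Construction of the scroll}
Let $A,S,\cV,\rho,\nu,\delta$ now refer to the line bundle of Proposition \ref{prop:bundle}. We project the spaces $\cV_q/S$ to a vector space of small dimension.

\begin{proposition}\label{prop:scroll}
There exist a vector space $U$ of dimension $O(\kappa^3)$, a subspace $U_0\subset U$, and a map of vector bundles $U\otimes\cO_C\to\cW$, whose kernel $T$ has rank $\nu$ and satisfies $-\deg T=O(\kappa^3k)$, with the following properties.
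\begin{itemize}
\item[(i)] For general $q,q'\in C$, the images of $T_q$ and $T_{q'}$ in $U/U_0$ intersect trivially.
\item[(ii)] There are a set $J$ of $r$ indices and, for $i\in J$, vectors $e_i\in U\smallsetminus U_0$ and pairwise disjoint sets $P_i^\circ\subset P_i$, such that $|P_i^\circ|\ge k/2$ and $e_i\in T_p$ for all $p\in P_i^\circ$.
\item[(iii)] For $i\in J$, the section of $\cW$ given by $e_i$ is non-zero, and its divisor of zeros is $P_i+Q_i$, with $Q_i$ effective of degree at most $a$.
\end{itemize}
\end{proposition}

\begin{proof}
Set $L:=\nu^2+\nu+\lfloor\delta/a\rfloor+1=O(\kappa^2)$. The sum of $L$ general fibers $\cV_q\subset A$ has dimension $\rho+N$, with $N\le\nu L=O(\kappa^3)$. Choose a set $I$ of $\rho+N$ indices such that the projection $\pi\colon A\to A_I$ is injective on one such sum, and hence on the general one. Set $U:=A_I/\pi(S)$. For $i\in I$, let $e_i\in U$ be the image of a generator of $\cL_{x_i}$.

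Let $\cW$ be the quotient of $\bigoplus_{i\in I}\cL_{x_i}\otimes\cO_C(P_i)$ by the saturation of $\pi(\cV)\cong\cV$. Then
\begin{equation}\label{eq:W}
\rk\cW=N-\nu,\qquad\deg\cW\le(N-\nu)k+\delta=O(\kappa^3k).
\end{equation}
The natural map $U\otimes\cO_C\to\cW$ is generically surjective, and the section given by $e_i$ vanishes on $P_i$. Its kernel $T$ is a subbundle of rank $\nu$ with $0\le-\deg T\le\deg\cW$. The map is surjective outside a set $\Sigma$ of at most $\deg\cW$ points, so $e_i\in T_p$ for every $p\in P_i\smallsetminus\Sigma$.

\begin{claim}\label{claim:omit}
If $W\subset U$ is a subspace with $\dim W<L$, then the number $s$ of indices $i\in I$ with $e_i\notin W$ is $\Omega(\kappa^{10}/\log^6d)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:omit}]
Let $\cV'$ be the kernel of $\cV\to(U/W)\otimes\bC(C)$. The image lies in the sheaf $\sum_{e_i\notin W}e_i\cO_C(P_i)$, which contains $(U/W)\otimes\cO_C$ with colength at most $sk$. So the image has degree at most $sk$, and
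\begin{equation}\label{eq:lower}
\deg\cV'\ge\rho k-\delta-sk.
\end{equation}
By the choice of $I$, the sum of $L$ general fibers $\cV'_q/S$ injects into $W$. Therefore the sums of general fibers of $\cV'$ stop growing within $L$ steps, and all these fibers lie in a fixed subspace of $A$ of dimension less than $\rho+L$.

The $G$-conjugates of $\cV'$ lie between $S\otimes\cO_C$ and $\cV$. So their sum is generically spanned by $S$ and at most $\nu$ of them. Its general fibers thus span a $G$-invariant subspace $S'\subset A$ with $\dim S'\le\rho+\nu L<d$. Now $\cV'$ lies in $\cA\cap(S'\otimes\bC(C))$, which contains $S'\otimes\cO_C$ with colength $\sum_p\dim(S'\cap A_{I(p)})$. Lemma \ref{lem:invariant}(ii) gives
$$
\deg\cV'\le(1-m^{-2})\,k(\rho+\nu L).
$$
Comparing with \eqref{eq:lower}, we get $s\ge\rho/m^2-\nu L-\delta/k$. We conclude by Lemma \ref{lem:m} and Proposition \ref{prop:bundle}.
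\end{proof}

When we add general fibers of $T$ one at a time, the increments of dimension form a non-increasing sequence $\nu=\nu_1\ge\nu_2\ge\dots\ge0$. So $\nu_{l+1}=\nu_{l+2}$ for some $0\le l\le\nu$. Let $U_0$ be the sum of $l$ general fibers. Then (i) holds and $\dim U_0\le\nu^2$.

Call $i\in I$ \emph{bad} if the section $e_i$ of $\cW$ is zero or has more than $k+a$ zeros, counted with multiplicity. Take a maximal set of bad sections which are independent at the generic point of $C$, and let $b$ be its cardinality. Complete it with other sections $e_i$ to a basis of the generic fiber of $\cW$. The sum of the line subbundles they generate embeds in $\cW$, so $ba\le\delta$ by \eqref{eq:W}. Each bad $e_i$ lies in the span of these $b$ vectors and of a general $T_q$.

Hence $U_0$ and the bad vectors span a subspace $W$ with $\dim W<L$. We choose the elements of $J$ one at a time among the indices with $e_i\notin W$, so that (iii) holds. At each step, the union $\Sigma'$ of $\Sigma$ and of the divisors already chosen has at most $2rk$ points. So at most $4mr=O(\kappa^9\log^3d)$ indices satisfy $|P_i\cap\Sigma'|>k/2$. By Claim \ref{claim:omit} we can choose $i$ not among them, and we set $P_i^\circ:=P_i\smallsetminus\Sigma'$. This gives (ii).
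\end{proof}

\section{Covering gonality of $C^{(k)}$}\label{sec:covgon}

\subsection{A first integral}\label{sub:integral}
We still assume \eqref{eq:assumption}, and we use the notation of Proposition \ref{prop:scroll}. Fix a basis of $U$ containing a basis of $U_0$. Let $\bF_1\subset\bC$ be the algebraic closure of the field generated over $\bF_0$ by the coordinates of the vectors $e_i$, $i\in J$. Then
\begin{equation}\label{eq:trdeg}
\operatorname{tr.deg}(\bF_1/\bF_0)\le r\dim U=O(\kappa^{11}\log d)\le a.
\end{equation}
As $P_i$ is generic, at most $a$ of its points are defined over $\bF_1$. We shrink each $P_i^\circ$ so that it has exactly $k_1:=\lceil k/3\rceil$ points, none of them defined over $\bF_1$.

\begin{proposition}\label{prop:curve}
There exist a smooth projective curve $B$ and a point $b\in B$, both defined over $\bF_1$, an index $i\in J$, and an irreducible complex curve $Z'\subset B\times C$ dominating both factors, such that the fiber $Z'_b$ satisfies $Z'_b\le P_i+Q_i$ and contains a point of $P_i^\circ$.
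\end{proposition}

\begin{proof}
\underline{Step 1}: \emph{a correspondence with many marked points.}
Let $\overline T\subset(U/U_0)\otimes\cO_C$ be the saturation of the image of $T$. Then $\Delta:=-\deg\overline T\le-\deg T=O(\kappa^3k)$. The image $\bar e_i\ne0$ of $e_i$ lies in $\overline T_p$ for all $p\in P_i^\circ$.

Consider the data consisting of a subbundle $T'\subset(U/U_0)\otimes\cO_C$ with the rank and degree of $\overline T$, and of pairwise disjoint sets $P_i'\subset C$ of $k_1$ points, for $i\in J$, such that $\bar e_i\in T'_{p'}$ for all $p'\in P'_i$. They are parameterized by a scheme of finite type over $\bF_1$. The condition that $T'_{q'}\cap\overline T_q=0$ for general $(q',q)$ is open, and it holds for $(\overline T,P_i^\circ)$ by Proposition \ref{prop:scroll}(i). As $\bF_1$-points are Zariski dense, we can choose $(T',P_i')$ satisfying it and defined over $\bF_1$.

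A non-zero maximal minor of $T'\boxplus\overline T\to(U/U_0)\otimes\cO_{C\times C}$ vanishes on a curve of degree $\Delta$ over each factor. This curve contains the $rk_1^2$ points of $\bigcup_{i\in J}P_i'\times P_i^\circ$, which we call \emph{marked}. So it has an irreducible component $\Gamma_0$, whose degrees over the two factors add up to some $\sigma\ge1$, containing at least
\begin{equation}\label{eq:marked}
\frac{\sigma rk_1^2}{2\Delta}=\Omega(\sigma\kappa^5k\log d)
\end{equation}
marked points. A fiber of either projection contains at most $k_1$ marked points, so $\Gamma_0$ dominates both factors. Let $\Gamma$ be its normalization, with projections $\pi_1,\pi_2\colon\Gamma\to C$, and let $R$ be the ramification divisor of $\pi_1$. By the Hodge index theorem $\Gamma_0^2\le2\sigma\Delta$, so adjunction gives
$$
\deg R\le2\sigma\Delta+(2g-2)\sigma=O(\sigma\kappa^3k).
$$

\underline{Step 2}: \emph{a derivation.}
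There is a derivation $\partial$ of $\bC$ with kernel $\bF_1$. For instance, split a transcendence basis of $\bC/\bF_1$ into infinite sequences $\tau_0,\tau_1,\dots$, and set $\partial\tau_l=\tau_{l+1}$. Extend $\partial$ to $\bC(C)$ so that it kills $\bF_1(C)$, and then to $\bK:=\bC(\Gamma)$ along the finite map $\pi_1$. As in any extension of differential fields, the field of constants of $\bK$ is linearly disjoint from $\bC$ over $\bF_1$. So it has transcendence degree at most $1$ over $\bF_1$.

The derivation preserves each local ring $\cO_{C,q'}$. The integral closure of this ring in $\bK$ has the form $\cO_{C,q'}[u]$, since the residue field is infinite. Differentiating the minimal equation of $u$, we see that $\partial u$ lies in the inverse different. Thus $\partial$ maps $\cO_{\Gamma,z}$ into $\cO_\Gamma(R)_z$ for every $z\in\Gamma$. By the Leibniz rule, for an effective divisor $\Pi$ on $\Gamma$,
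\begin{equation}\label{eq:poles}
\phi\in H^0\big(\cO_\Gamma(\Pi)\big)\ \Longrightarrow\ \partial^l\phi\in H^0\big(\cO_\Gamma((l+1)\Pi+2lR)\big).
\end{equation}
If $z\notin R$ and $\pi_1(z)\in C(\bF_1)$, then some uniformizer at $z$ is killed by $\partial$. Hence
\begin{equation}\label{eq:evaluation}
(\partial\phi)(z)=\partial\big(\phi(z)\big)\qquad\text{for all }\phi\in\cO_{\Gamma,z}.
\end{equation}

\underline{Step 3}: \emph{an invariant subbundle.}
Split the basis of $U$ to write $U=U'\oplus U''$, so that $\pi_2^*T$ is generically the graph of a matrix $M\colon U'\to U''$ with $\nu$ columns. By Cramer's rule, the entries of $M$ lie in $H^0(\cO_\Gamma(\Pi))$, where $\Pi$ is the zero divisor of a Pl\"ucker coordinate of $\pi_2^*T$. In particular, $\deg\Pi=O(\sigma\kappa^3k)$.

The $\bK$-span of the rows of $\partial M,\dots,\partial^lM$ grows strictly with $l$ until it becomes $\partial$-stable. So it is $\partial$-stable for $l=\nu$. Let $\widetilde M$ be the matrix obtained by stacking $\partial M,\dots,\partial^\nu M$. Its kernel is $\partial$-stable, and $\partial(Mv)=M\partial v$ for $v\in\ker\widetilde M$. Therefore
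$$
\Lambda:=\{(v,Mv)\mid v\in\ker\widetilde M\}\subset U\otimes\bK
$$
is $\partial$-stable. It is the generic fiber of a subbundle of $\pi_2^*T$, which we also denote by $\Lambda$.

Choose a non-zero minor of $\widetilde M$ of maximal size, or the function $1$ if $\widetilde M=0$. By \eqref{eq:poles}, its zeros together with the supports of $\Pi$ and $R$ form a set of $O(\kappa^2\cdot\sigma\kappa^3k)$ points. By \eqref{eq:marked}, some $z\in\Gamma$ outside this set lies over a marked point $(p',p)\in P_i'\times P_i^\circ$. Write $e_i=(v',v'')\in U'\oplus U''$. Then $M(z)v'=v''$, since $e_i\in T_p$. The coordinates of $e_i$ lie in $\bF_1$, so \eqref{eq:evaluation} gives
$$
(\partial^lM)(z)\,v'=\partial^lv''=0\qquad\text{for all }l\ge1.
$$
As $\widetilde M$ is regular and has constant rank near $z$, we conclude that $e_i\in\Lambda_z$. In particular, $\Lambda\ne0$.

\smallskip
\underline{Step 4}: \emph{the curve $B$.}
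The subbundle $\Lambda$ defines a morphism $\psi$ from $\Gamma$ to a Grassmannian of subspaces of $U$. The general fiber of $\Lambda$ does not contain $e_i$, because $e_i$ gives a non-zero section of $\cW$. So $\psi$ is non-constant.

Since $\Lambda$ is $\partial$-stable, its reduced echelon basis is killed by $\partial$. By Step 2, the entries of this basis generate a field of transcendence degree at most $1$ over $\bF_1$. Hence the curve $\psi(\Gamma)$ is defined over $\bF_1$. Let $B$ be its normalization, and let $b\in B$ be the image of $z$. Containing $e_i$ is a proper closed condition on $B$ defined over $\bF_1$, so $b\in B(\bF_1)$.

Let $Z'$ be the image of $\Gamma$ in $B\times C$ under $(\psi,\pi_2)$. Then $p\in Z'_b$. On $B\times C$, the natural map from the tautological subbundle to $\cW$ vanishes along the reduced divisor $Z'$. Restricting to $\{b\}\times C$, we find that the section $e_i$ vanishes on the divisor $Z'_b$. Thus $Z'_b\le P_i+Q_i$.
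\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Suppose that $\covgon(C^{(k_0)})<\gon(C)$ with $k_0\le g-1$, and adopt the setting of \S\ref{sub:setting}. We first show that \eqref{eq:assumption} cannot hold.

Assume that it does, and let $B,b,Z'$ be as in Proposition \ref{prop:curve}. Set $j:=\deg Z'_b\le k+a$. By Lemma \ref{lem:general}, $h^0(Z'_b)=1$. Let $Y\subset\Pic^j(C)$ be the smallest subvariety defined over $\bF_1$ which contains $\xi:=[Z'_b]$. As $Z'_b$ is the only effective divisor in its class, its points are algebraic over $\bF_1(\xi)$. One of them is not defined over $\bF_1$, and at least $j-a$ of them are distinct points of the generic divisor $P_i$. By \eqref{eq:trdeg},
$$
\dim Y\ge\max\{1,\,j-2a\}.
$$
The map $\alpha\colon B\to\Pic^0(C)$ given by $b'\mapsto[Z'_{b'}-Z'_b]$ is the composition of the Abel--Jacobi map based at $b$ with a homomorphism of Jacobians. Homomorphisms between abelian varieties over the algebraically closed field $\bF_1$ are defined over $\bF_1$, so $\alpha$ is too. Let $W_j\subset\Pic^j(C)$ be the locus of effective classes. From $\xi+\alpha(B)\subset W_j$ we deduce that
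$$
Y+\alpha(B)\subset W_j.
$$
For general $b'\in B$ we have $h^0(Z'_{b'})=1$. So $W_j$ is smooth at $\xi+\alpha(b')$, with tangent space $\langle Z'_{b'}\rangle$, and this space contains $T_\xi Y$.

Take two general points $b',b''\in B$. The divisors $Z'_{b'}$ and $Z'_{b''}$ are disjoint, because $Z'$ is finite over $C$. Their sum $D$ has degree $2j$, and
$$
\dim\langle D\rangle\le2j-\dim Y\le\min\{2j-1,\ j+2a\}.
$$
Hence $h^0(D)\ge2$, $h^1(D)\ge c-3a\ge2$ and $\Cliff(D)\le4a<d-2$. This contradicts \eqref{eq:cliff}.

So there is an absolute constant $d_*$ such that $c<d^{12/13}$ whenever $d>d_*$. If instead $d\le d_*$, then $c<\lambda:=\frac32d_*+2$ by Proposition \ref{prop:linear}. Since $g-k_0\le c$ and $d\le\covgon(C^{(k_0)})$, we obtain in both cases
$$
g-k_0<\max\Big\{\lambda,\ \covgon\big(C^{(k_0)}\big)^{12/13}\Big\}.
$$
This proves the theorem. As $\covgon(C^{(k_0)})\le g$, it also proves the corollary, for $g\ge\lambda^{13/12}$.
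\end{proof}

\subsection{Further remarks}\label{sub:remarks}

\begin{remark}
The constant $\lambda$ is effective but very large, and we have optimized neither it nor the exponent $12/13$. In low genus, therefore, Theorem \ref{thm:main} does not replace \cite[Theorem 1.1]{BP1}. An explicit range is given by Proposition \ref{prop:linear}, which yields \eqref{eq:main} as soon as $2(g-k)\ge3\gon(C)+1$.
\end{remark}

\begin{remark}
Our bound on the dimension of the rulings of the scroll has order $d/(g-k)$, and the argument needs this to be a small power of $d$. Thus it does not reach the values of $k$ closest to $g$ when the gonality is large. In particular, we leave open whether \eqref{eq:main} holds for every curve when $k=g-1$, that is, for the theta divisor of every Jacobian.
\end{remark}

\end{document}
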